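# Contrast-independent approximation of planar diffusion problems with arbitrary interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that local solutions of a planar interface problem can be approximated at the same exponential rate as harmonic functions, whatever the contrast and the shape of the interface. The interface enters only through its length. We deduce a conforming, locally constructed finite element method whose error constants are absolute. We then remove the logarithm from its dimension. For measurable coefficients of bounded contrast this gives error $O(h)$ with $O(1)$ basis functions per cell and supports of diameter $O(h)$, which settles an open problem in the planar case.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open, and let $A$ be a measurable symmetric matrix field with $\alpha I\le A\le\beta I$, where $0<\alpha\le\beta<\infty$. We consider
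$$-\operatorname{div}(A\nabla u)=f,\qquad u\in H_0^1(\Omega).\tag{1}$$
Outside $\Omega$ we extend $A$ by $\alpha I$, and $u$ and $f$ by zero. Write
$$a_D(u,v)=\int_DA\nabla u\cdot\nabla v,\qquad \|u\|_D=a_D(u,u)^{1/2},\qquad\|u\|=\|u\|_{\mathbb R^2}.$$

For an open disc or square $\omega$, let $E(\omega)$ be the closure in $H^1(\omega)$ of the restrictions of $H_0^1(\Omega)$. Let $\mathcal H(\omega)$ consist of the elements of $E(\omega)$ that are $a_\omega$-orthogonal to $H_0^1(\omega\cap\Omega)$. For $\omega\Subset\omega^*$, the best accuracy attainable with $n$ local shape functions is the Kolmogorov width
$$d_n(\omega,\omega^*)=\inf_{\substack{W\subset\mathcal H(\omega^*)\\ \dim W\le n}}\ \sup_{\substack{u\in\mathcal H(\omega^*)\\ \|u\|_{\omega^*}\le1}}\ \inf_{w\in W}\|u-w\|_\omega .$$

### 1.1 Previous results

**Interface methods.** Guzmán, Sánchez and Sarkis [1] treat two constant phases separated by a closed $C^2$ curve in a convex polygon. They obtain energy error $Ch\alpha^{-1/2}\|f\|_{L^2}$ and $L^2$ error $Ch^2\alpha^{-1}\|f\|_{L^2}$, with $C$ independent of $\beta/\alpha$. Their constant depends on the geometry, and $h$ must be smaller than the radius of a tubular neighbourhood of the interface. They ask for estimates explicit in the geometry, for arbitrary curvature, and for higher order. The related results [2–4] also require regular interfaces and have geometry-dependent constants.

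**Widths.** Babuška and Lipton [5] proved nearly exponential decay of $d_n$, and Ma [6] improved the exponent. The best general bound is that of Hauck, Ma and Peterseim [7], who credit the first proof of the optimal exponent to Jin. In the plane it reads
$$d_n\le\exp\big(-c\,n\sqrt{\alpha/\beta}\big).$$
This degenerates at high contrast. Experiments show essentially contrast-independent decay [8], and a theoretical explanation is left open in [9]. Bebendorf [10] obtains contrast independence in a flux norm, whose comparison with the usual norms depends on the contrast.

**Spectral methods.** The methods of [11–14] achieve robustness by keeping all local eigenfunctions below a threshold. The contrast-independent bounds on their number that I know are asymptotic for a fixed geometry, or use weighted Poincaré inequalities with shape-dependent constants [11, 15, 16].

**Logarithms.** Even at bounded contrast, the known general constructions with error $O(h)$ need supports or local dimensions that grow like a power of $\log(1/h)$ [6, 7, 17]. Ye [18] proved that some growth is unavoidable if each basis function depends on $A$ only within distance $O(h)$. He leaves open whether bounded supports and bounded local dimension suffice when this restriction is dropped.

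### 1.2 New results

Let $\Gamma$ be a relatively closed subset of $\Omega$ of finite length $|\Gamma|$, meaning one-dimensional Hausdorff measure. Suppose that
$$\rho I\le A\le K\rho I\quad\text{a.e. in }\Omega,$$
where $K\ge1$ and $\rho>0$ is a Borel function. We use one of two hypotheses.

* **(I)** $\rho$ is locally constant on $\Omega\setminus\Gamma$.
* **(M)** $\rho$ is monotone on every horizontal or vertical segment in $\Omega\setminus\Gamma$.

Hypothesis (I) with $K=1$ is the interface problem with any number of phases and arbitrary conductivities. Cusps, cross points, thin channels and touching inclusions are allowed. Taking $K>1$ adds arbitrary roughness within the phases.

Hypothesis (M) is weaker. For example, it covers $\rho=e^{s\phi}$ uniformly in $s$, if $\phi\in C^1$ and $\Gamma=\{\partial_1\phi\,\partial_2\phi=0\}$ has finite length.

**Theorem 1 (widths).** Let $m\ge2$ be even.

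(a) Assume (I). For concentric discs $B_r\Subset B_R$, put
$$\nu=\frac1{2\log(R/r)}\int_r^R\#(\Gamma\cap\partial B_s)\,\frac{ds}s .$$
Then
$$d_{m-1}(B_r,B_R)\le(r/R)^{(m-\nu)_+^2/(2m\sqrt K)}.$$
In particular, for $K=1$ and all $n$,
$$d_n(B_r,B_R)\le e^{|\Gamma\cap B_R|/(2r)}\,(r/R)^{n/2}.\tag{2}$$

(b) Assume neither (I) nor (M). For concentric discs or squares $\omega\Subset\omega^*$, let $\operatorname{cap}_A(\omega,\omega^*)$ be the least energy of a function equal to $0$ on $\omega$ and $1$ on $\partial\omega^*$. Then
$$d_{m-1}(\omega,\omega^*)\le\exp\big(-\pi m\alpha/\operatorname{cap}_A(\omega,\omega^*)\big).$$

The number $\nu$ is the mean number of channels that a circle crosses. Both bounds on $d_{m-1}$ are equalities for the Laplacian. Section 6 shows that the threshold $\nu$ is sharp up to an additive constant, and that (a) has no analogue in three dimensions.

Now let $\Omega\subset(0,1)^2$ and let $1/h\ge2$ be an integer. Tile the unit square by open squares $Q_z$ with centre $z$ and side $h$, and let $kQ_z$ denote the concentric dilate. The mesh is unrelated to $\Gamma$ and $\partial\Omega$.

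**Theorem 2 (finite elements).** Assume (M), and let $0<\varepsilon\le1/2$. There are spaces $V_z\subset H_0^1(\Omega\cap2Q_z)$, determined by $A$ and $\Omega$ in $\overline{16Q_z}$, with
$$\dim V_z\le C\Big(\sqrt K\log\frac1\varepsilon+\frac{|\Gamma\cap16Q_z|}h\Big),\tag{3}$$
such that for every $f\in L^2(\Omega)$ the Galerkin solution $u_h\in V_h=\sum_zV_z$ satisfies
$$\|u-u_h\|\le C\frac{h+\varepsilon}{\sqrt\alpha}\|f\|_{L^2},\qquad\|u-u_h\|_{L^2}\le C\frac{(h+\varepsilon)^2}\alpha\|f\|_{L^2}.\tag{4}$$
The constant $C$ is absolute. Moreover:

(i) After adding $p(p+1)/2$ functions to each $V_z$, the energy error is at most $C_p\alpha^{-1/2}(h^{p+1}+\varepsilon)\|\tilde f\|_{H^p(\mathbb R^2)}$, for any extension $\tilde f$ of $f$.

(ii) There is a coarse space of dimension at most $C(\sqrt Kh^{-2}+|\Gamma|/h)$ for which the two-level additive Schwarz operator on the subdomains $\Omega\cap2Q_z$ has condition number at most $C$.

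(iii) Without (M), estimate (4) holds with $\dim V_z\le C\gamma_z\log(1/\varepsilon)$. Here $\gamma_z$ is the maximum of $\operatorname{cap}_A(Q,2Q)/\alpha$ over $Q=8Q_z$ and the cells $Q\subset8Q_z$.

With $\varepsilon=h$, these are the error estimates of [1], for every interface of finite length and with no resolution condition.

**Theorem 3 (no logarithm).** Assume (I), and let $\Omega$ be a Lipschitz domain. There are a constant $C=C(\Omega,K)$ and spaces $V_z\subset H_0^1(\Omega\cap2Q_z)$ that satisfy (3) and (4) with $\varepsilon=h$, and also
$$\dim V_z\le C\quad\text{whenever }\operatorname{dist}(z,\Gamma)\ge C\sqrt h .$$
Consequently:

(a) If $\Gamma$ has $J$ connected components, then
$$\dim V_h\le Ch^{-2}\Big(1+\big(|\Gamma|\sqrt h+Jh\big)\log\frac1h\Big).$$

(b) For every measurable $A$ with $\beta/\alpha\le K$, energy error $Ch\alpha^{-1/2}\|f\|_{L^2}$ is achieved with at most $C$ basis functions per cell, each supported in a square of side $2h$.

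The order $h^{-2}$ is optimal already for the Laplacian, by Weyl's law. Part (b) is the case $\Gamma=\emptyset$, and it answers the question of [18] in two dimensions.

The basis functions solve local problems. As is usual for multiscale methods, we take these to be solved exactly, and we do not estimate their cost.

### 1.3 Method

We avoid weighted Poincaré inequalities on two-dimensional sets. Instead, we show that $m$ slowly decaying modes produce a slowly growing solution on an infinite cylinder with $m$ unbounded nodal domains. On each cross-section, only a few of these domains can meet $\Gamma$. The others force fast growth.

The growth argument is Carleman's proof of the Denjoy–Carleman–Ahlfors theorem [19]. Bounding a dimension by counting nodal domains is in the spirit of Cheng [20].

We use the continuity, local boundedness, maximum principle and Caccioppoli inequality for weak solutions, and the following standard facts.

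* **(F1)** If $v\in H^1(O)$, $w\in H_0^1(O)$ and $|v|\le|w|$, then $v\in H_0^1(O)$ [21, Lemma 1.25].
* **(F2)** For Lipschitz $\phi$, we have $\int\#(\Gamma\cap\phi^{-1}(t))\,dt\le\operatorname{Lip}(\phi)|\Gamma|$ [22, 2.10.25].
* **(F3)** A planar $K$-quasiregular map has the form $g\circ\chi$, with $g$ holomorphic and $\chi$ a $K$-quasiconformal homeomorphism. Quasiconformal maps of the plane are quasisymmetric, with bounds depending only on $K$. A $K$-quasiconformal self-map $\chi$ of the unit disc fixing $0$ satisfies $|\chi(x)|\le16|x|^{1/K}$. See [23].

## 2. An estimate on a cylinder

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $Z=(0,\ell)\times\mathbb T$, with coordinates $(t,\theta)$. Let $\Lambda$ be a bounded, uniformly positive, measurable symmetric matrix field on $Z$. Put
$$b(v,w)=\int_Z\Lambda\nabla v\cdot\nabla w,\qquad |v|_b=b(v,v)^{1/2}.$$

Let $O$ be a relatively open subset of $\overline Z$, with slices $O_t\subset\mathbb T$. Let $X$ be the closure in $H^1(Z)$ of the functions with compact support in $O$. Define
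$$X_0=\{v\in X:v|_{t=\ell}=0\},\qquad X_1=\{v\in X:v|_{t=0}=0\}.$$
Then $X^\circ:=X_0\cap X_1=H_0^1(O\cap Z)$. Let $Y_i$ be the $b$-orthogonal complement of $X^\circ$ in $X_i$. Since $u=(1-t/\ell)u+(t/\ell)u$, we have the topological direct sum
$$X=X^\circ\oplus Y_0\oplus Y_1.$$

Given a Borel weight $\rho>0$ on $O$, and a nonzero $g\in H^1(\mathbb T)$ that vanishes outside $O_t$, put
$$\mu_t(g)=\left(\frac{\int\rho(t,\theta)\,g'^2\,d\theta}{\int\rho(t,\theta)\,g^2\,d\theta}\right)^{1/2}.$$

**Proposition 4.** Let $m\ge2$ be even, $K>0$ and $0\le M\in L^1(0,\ell)$. Assume that
$$\Lambda_{11}\le K\rho,\qquad\det\Lambda\ge\rho\Lambda_{11}\qquad\text{a.e. in }O.\tag{5}$$
Assume also that for a.e. $t$,
$$\sum_{i=1}^m\mu_t(g_i)\ge M(t)\tag{6}$$
whenever $g_1,\dots,g_m\in H^1(\mathbb T)$ are nonzero and the sets $\{g_i\ne0\}$ are disjoint subsets of $O_t$. Put
$$\Theta=\frac1{m\sqrt K}\int_0^\ell M(t)\,dt.$$
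Then, for $v$ in a closed subspace of $Y_0$ of codimension at most $m-1$,
$$|b(v,w)|\le\frac{|v|_b|w|_b}{\cosh\Theta}\qquad\text{for all }w\in Y_1.$$

**Proof.**

*Step 1: singular vectors.* Let $\eta=t/\ell$, $v\in Y_0$ and $w\in Y_1$. Both $\eta v$ and $(1-\eta)w$ lie in $X^\circ$, so
$$b(v,w)=b(v,\eta w)-b(\eta v,w)=\int_Z(w\Lambda\nabla v-v\Lambda\nabla w)\cdot\nabla\eta .$$
By Rellich's theorem, $b$ is a compact form on $Y_0\times Y_1$. Let $1\ge\sigma_1\ge\sigma_2\ge\dots$ be its singular values. It suffices to prove $\sigma_m\le1/\cosh\Theta$, and we may assume $\sigma_m>0$.

For $j\le m$ there are orthonormal families $v_j\in Y_0$ and $w_j\in Y_1$ with
$$b(w_j,\psi)=\sigma_jb(v_j,\psi)\quad(\psi\in X_0),\qquad b(v_j,\psi)=\sigma_jb(w_j,\psi)\quad(\psi\in X_1).\tag{7}$$
Write $\sigma_j=1/\cosh\lambda_j$, with $0\le\lambda_1\le\dots\le\lambda_m$. We must show that $\lambda_m\ge\Theta$.

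*Step 2: solutions on the infinite cylinder.* Extend all objects to $\mathbb R\times\mathbb T$ by even reflection in the circles $t=k\ell$, and mark the extensions with a hat. The off-diagonal entries of $\hat\Lambda$ change sign at each reflection. The set $\hat O$ is open, and (5) and (6) remain valid.

Define $\phi_{j,k}$ on $|t-k\ell|<\ell$ to be $\hat v_j$ for even $k$ and $\hat w_j$ for odd $k$, and set it to zero elsewhere. By (F1), $\phi_{j,k}\in H_0^1(\hat O)$. Set
$$U_j=\sum_{k\in\mathbb Z}c_k\phi_{j,k},\qquad c_k=(-1)^k\cosh(k\lambda_j).$$

We claim that $\operatorname{div}(\hat\Lambda\nabla U_j)=0$ in $\hat O$. By a partition of unity, it suffices to test with $\psi\in C_c^\infty(\hat O)$ supported in $|t-k\ell|<\ell$. Let $k$ be even; the odd case is symmetric. Folding the two halves of $\psi$ onto $Z$ gives $\psi_\pm\in X_0$ with $\psi_+-\psi_-\in X^\circ$. Hence $b(v_j,\psi_+)=b(v_j,\psi_-)$. By (7), the weak form equals
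$$\sum_\pm b(c_kv_j+c_{k\pm1}w_j,\psi_\pm)=\big(2c_k+\sigma_j(c_{k+1}+c_{k-1})\big)\,b(v_j,\psi_+)=0 .$$
This proves the claim. In particular, each $U_j$ is continuous in $\hat O$.

The trace of $U_j$ at $t=0$ is that of $v_j$. These traces vanish outside $O_0$, and they are linearly independent because $Y_0\cap X^\circ=\{0\}$. We can therefore choose points $p_1,\dots,p_m\in\{0\}\times O_0$, numbered in cyclic order, such that the matrix $(U_j(p_i))$ is invertible.

Let $U$ be the linear combination of the $U_j$ with $U(p_i)=(-1)^i$. It is even in $t$, and
$$\int_{(0,N\ell)\times\mathbb T}\hat\Lambda\nabla U\cdot\nabla U\le C_UNe^{2N\lambda_m}\qquad(N\ge1).\tag{8}$$

*Step 3: there are $m$ unbounded nodal domains.* Let $D_i$ be the component of $\{x\in\hat O:U(x)\ne0\}$ containing $p_i$. It is symmetric under $t\mapsto-t$. Put $V_i=U1_{D_i}$.

Near each point of $\hat O$, the function $(|U|-\delta)_+1_{D_i}$ equals either $(|U|-\delta)_+$ or $0$. Letting $\delta\downarrow0$ gives $V_i\in H^1_{\rm loc}(\hat O)$ and $\nabla V_i=1_{D_i}\nabla U$. By (F1), $\zeta V_i\in H_0^1(\hat O)$ for every compactly supported Lipschitz function $\zeta(t)$. Testing the equation with it gives
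$$\int\zeta\,\hat\Lambda\nabla V_i\cdot\nabla V_i+\int\zeta'V_iq_i=0,\qquad q_i=(\hat\Lambda\nabla V_i)_1.\tag{9}$$
If $D_i$ were bounded, taking $\zeta=1$ on $D_i$ would give $V_i=0$. So $D_i$ is unbounded. Being connected and symmetric, it meets every circle $\{t\}\times\mathbb T$.

Next, the $D_i$ are distinct. Suppose that $D_i=D_j$ with $i\ne j$. Then $U(p_i)=U(p_j)$. Since $m$ is even, each of the two arcs of $\{0\}\times\mathbb T$ between $p_i$ and $p_j$ contains a point $p_k$ of the opposite sign.

Take a path in $D_i$ from $p_i$ to $p_j$, fold it into $t\ge0$, and push it slightly off $t=0$. This yields a simple arc in $D_i$ that lies in $t>0$ except for its endpoints. Together with one of the two circle arcs, it encloses a bounded part of the half-cylinder. Take $p_k$ of the opposite sign on that circle arc. The set $D_k\cap\{t\ge0\}$ is connected, being the image of $D_k$ under folding, and it misses $D_i$. It is therefore bounded, a contradiction.

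*Step 4: Carleman's inequality.* Put
$$E_i(t)=\int_{(0,t)\times\mathbb T}\hat\Lambda\nabla V_i\cdot\nabla V_i.$$
For a.e. $t$, the function $g_i=V_i(t,\cdot)$ lies in $H^1(\mathbb T)$ and vanishes outside $\hat O_t$. The sets $\{g_i\ne0\}$ are the slices of the $D_i$, so they are nonempty and disjoint. In particular $g_i$ is nonconstant, and $E_i(t)>0$ for $t>0$.

Using even $\zeta$ in (9) gives $E_i(t)=\int_{\mathbb T}g_iq_i\,d\theta$ for a.e. $t>0$. Now combine (5) with the identity
$$\Lambda\xi\cdot\xi=\frac{(\Lambda\xi)_1^2}{\Lambda_{11}}+\frac{\det\Lambda}{\Lambda_{11}}\,\xi_2^2 .$$
This gives
$$E_i'(t)\ge\int_{\mathbb T}\Big(\frac{q_i^2}{K\hat\rho}+\mu_t(g_i)^2\hat\rho\,g_i^2\Big)d\theta\ge\frac{2\mu_t(g_i)}{\sqrt K}\,E_i(t).$$
Divide by $E_i$, sum over $i$, apply (6), and integrate from $\ell$ to $N\ell$:
$$\sum_{i=1}^m\log\frac{E_i(N\ell)}{E_i(\ell)}\ge2m(N-1)\Theta .$$
By (8), the left side is at most $2mN\lambda_m+O(\log N)$. Letting $N\to\infty$ gives $\lambda_m\ge\Theta$. ∎

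Hypothesis (6) is a one-dimensional statement.

**Lemma 5.** Let $F\subset\mathbb T$ have $N$ points.

(a) If $\rho(t,\cdot)$ is constant on each arc in $O_t\setminus F$, then (6) holds with $M(t)=\frac12(m-N/2)_+^2$.

(b) If it is monotone on each such arc, then (6) holds with $M(t)=\frac14(m-N)_+^2$.

**Proof.** Let $\{g_i\ne0\}$ have measure $l_i$ and contain $N_i$ points of $F$. Then $\sum l_i\le2\pi$ and $\sum N_i\le N$. On an arc of length $l$, we have $\int g'^2\ge(\pi/l)^2\int g^2$ if $g$ vanishes at both ends. If $g$ vanishes at one end, this holds with $\pi/(2l)$ in place of $\pi/l$.

(a) If $N_i=0$, then $\mu_t(g_i)\ge\pi/l_i$. If $N_i=1$, cutting at the point of $F$ gives $\mu_t(g_i)\ge\pi/(2l_i)$. In all cases $\mu_t(g_i)\ge\pi(1-N_i/2)_+^2/l_i$. By Cauchy–Schwarz,
$$\sum_i\mu_t(g_i)\ge\frac12\Big(\sum_i(1-N_i/2)_+\Big)^2\ge\frac12(m-N/2)_+^2.$$

(b) Suppose $N_i=0$. On each component of $\{g_i\ne0\}$, every nonempty superlevel set of $\rho$ is an arc that shares an endpoint with the component. Apply the one-ended inequality on these arcs, and integrate using $\rho=\int_0^\infty1_{\{\rho>s\}}\,ds$. This gives $\mu_t(g_i)\ge\pi/(2l_i)$. At least $m-N$ indices have $N_i=0$, so Cauchy–Schwarz finishes the proof. ∎

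## 3. Widths and cut-offs

Let $\omega\Subset\omega^*$ be concentric discs or squares, and put $\mathcal R=\omega^*\setminus\overline\omega$. For open $G\subset\Omega$, define $E_G(\omega^*)$ like $E(\omega^*)$, with $G$ in place of $\Omega$.

Choose $\chi\in C_c^\infty(\omega^*)$ equal to $1$ near $\overline\omega$. Let $P$ be the energy projection onto $H_0^1(G\cap\mathcal R)$. The *minimal-energy cut-off* is
$$\mathcal Cu=\chi u-P(\chi u),\qquad \mathcal C:E_G(\omega^*)\to H_0^1(G\cap\omega^*).\tag{10}$$
It equals $u$ on $\omega$ and does not depend on $\chi$.

Let $\Phi:\overline{\mathcal R}\to\overline Z$ be a homeomorphism, quasiconformal in the interior, that takes $\partial\omega$ to $t=0$. Put
$$O=\Phi(G\cap\overline{\mathcal R}),\qquad\Lambda\circ\Phi=\frac{D\Phi\,A\,D\Phi^T}{\det D\Phi}.$$
This change of variables identifies the $H^1$ spaces, preserves supports and vanishing of traces, and turns $a_{\mathcal R}$ into $b$.

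**Lemma 6.** Suppose that Proposition 4 applies to $(O,\Lambda)$, with $\Theta>0$. On a closed subspace of $E_G(\omega^*)$ of codimension at most $m-1$, the following hold.

(a) $\|\mathcal Cu\|\le\coth\Theta\,\|u\|_{\omega^*}$.

(b) If $G=\Omega$ and $u\in\mathcal H(\omega^*)$, then $\|u\|_\omega\le e^{-\Theta}\|u\|_{\omega^*}$.

**Proof.** Write $u|_{\mathcal R}=u^\circ+v+w$ in $X^\circ\oplus Y_0\oplus Y_1$. Then $\mathcal Cu=v$ on $\mathcal R$. Require $v$ to lie in the subspace given by Proposition 4.

(a) We have $\|u\|_{\mathcal R}^2\ge|v+w|_b^2\ge\tanh^2\Theta\,|v|_b^2$, and $\mathcal Cu=u$ on $\omega$.

(b) Here $u^\circ=0$. Put $s=-b(v,w)$. The identity $a_{\omega^*}(u,\mathcal Cu)=0$ gives
$$\|u\|_\omega^2=s-|v|_b^2,\qquad\text{and hence}\qquad\|u\|_{\omega^*}^2=|w|_b^2-s .$$
With $\tau=e^{-\Theta}$, Proposition 4 gives
$$(1+\tau^2)s\le2\tau|v|_b|w|_b\le|v|_b^2+\tau^2|w|_b^2 .$$
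This rearranges to $\|u\|_\omega^2\le\tau^2\|u\|_{\omega^*}^2$. ∎

**Lemma 7.** Let $N\subset E$ be closed subspaces of $H^1(\omega^*)$, with $N$ of codimension $n$ in $E$. There is $W\subset E$ of dimension $n$ such that every $u\in E$ splits as $u'+w$, with $u'\in N$, $w\in W$ and $\|u'\|_{\omega^*}\le\|u\|_{\omega^*}$.

**Proof.** By Poincaré's inequality, the gradients of the elements of $N$ form a closed subspace of $L^2$. Take a basis of any complement of $N$. Subtract from each basis vector an element of $N$ that makes it $a_{\omega^*}$-orthogonal to $N$, and let $W$ be the span of the results. ∎

Lemmas 6(b) and 7 give $d_{m-1}(\omega,\omega^*)\le e^{-\Theta}$. This bound is trivial when $\Theta=0$. It remains to choose $\Phi$.

**Proof of Theorem 1(a).** Take $\Phi(x)=(\log(|x|/r),\arg x)$, so that $\ell=\log(R/r)$. Since $\Phi$ is conformal, $\Lambda$ has the same eigenvalues as $A$, and (5) holds. Lemma 5(a) applies with $N(t)=\#(\Gamma\cap\partial B_{re^t})$, which has mean $2\nu$. Jensen's inequality gives
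$$\Theta\ge\frac{\ell\,(m-\nu)_+^2}{2m\sqrt K}.$$
For (2), use $(m-\nu)_+^2/m\ge m-2\nu$ and the bound $2\nu\ell\le|\Gamma\cap B_R|/r$ from (F2). For $n\ge1$, take the even number $m\in\{n,n+1\}$. The case $n=0$ is trivial. ∎

**Proof of Theorem 1(b).** Let $\phi$ be the minimiser defining $\gamma=\operatorname{cap}_A(\omega,\omega^*)$. It is continuous on $\overline{\mathcal R}$, and $0<\phi<1$ in $\mathcal R$. Let $\psi$ be its stream function, defined by $\nabla\psi=(A\nabla\phi)^\perp$, where $\perp$ is rotation by $\pi/2$. The period of $\psi$ around $\mathcal R$ is the total flux, which equals $\gamma$.

Thus $\Phi=(2\pi/\gamma)(\phi,\psi)$ is a proper quasiregular map from $\mathcal R$ to the cylinder of length $\ell=2\pi/\gamma$. It takes a generating loop to a loop of winding number one. Proper holomorphic maps between round annuli are constant multiples of powers. By (F3), $\Phi$ is therefore a quasiconformal homeomorphism, and so it extends to a homeomorphism of the closures.

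The identity $A\xi^\perp\cdot\xi^\perp=\det A\,(A^{-1}\xi\cdot\xi)$ gives
$$\Lambda\circ\Phi=\operatorname{diag}(1,\det A).$$
Hence (5) holds with the constant weight $\alpha^2$ and with $K=\alpha^{-2}$. Lemma 5(a) with $N=0$ gives $M=m^2/2$, so $\Theta=\pi m\alpha/\gamma$. ∎

**Corollary 8.** Let $Q$ be an axis-parallel square of side $2r$, let $G\subset\Omega$ be open, and let $0<\varepsilon\le1/2$. Under (M), there is a closed subspace of $E_G(2Q)$ of codimension at most
$$n(Q,\varepsilon)=C\big(\sqrt K\log(1/\varepsilon)+|\Gamma\cap2Q|/r\big)$$
on which $\|\mathcal Cu\|\le2\|u\|_{2Q}$. If $G=\Omega$, its elements in $\mathcal H(2Q)$ also satisfy $\|u\|_Q\le\varepsilon\|u\|_{2Q}$.

Without (M), the same holds with $n(Q,\varepsilon)=C\log(1/\varepsilon)\operatorname{cap}_A(Q,2Q)/\alpha$.

**Proof.** Centre $Q$ at $0$. Let $\Phi^{-1}(t,\theta)=re^t\xi(\theta)$, where $\xi$ parametrises $\partial[-1,1]^2$ counterclockwise at constant speed. Then $c\rho I\le\Lambda\le CK\rho I$ in $O$, with absolute constants.

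Apply Lemma 5(b), with $F$ consisting of the four corners and the points of $\Gamma$ on the contour. By (F2),
$$\int_0^{\log2}N(t)\,dt\le4\log2+|\Gamma\cap2Q|/r.$$
Since $(m-N)_+^2\ge m(m-2N)$, we obtain
$$\Theta\ge cK^{-1/2}\big(m-8-3|\Gamma\cap2Q|/r\big).$$
Choose the least even $m$ that makes the right side at least $\log(1/\varepsilon)$. Lemma 6 applies, and $\coth(\log2)<2$.

For the last assertion, use the map from Theorem 1(b), and note that $\operatorname{cap}_A(Q,2Q)\ge c\alpha$. ∎

The subspace is defined by orthogonality to leading singular vectors of the energy form on $Y_0\times Y_1$. These do not depend on $\Phi$. It can therefore be found by thresholding singular values, without knowing $\Phi$ or $\Gamma$.

## 4. Proof of Theorem 2

Multiplication by a Lipschitz partition of unity is not stable uniformly in the contrast. We replace it by operators built from (10). They form an abstract partition of unity in the sense of [6].

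**Step 1: the decomposition.** Colour the cells with $1,\dots,4$ according to the parities of their indices. The squares $2Q_z$ of one colour are disjoint. Let $G_1=\Omega$, and obtain $G_{j+1}$ from $G_j$ by removing the closed cells of colour $j$. Then $G_5=\emptyset$.

For $z$ of colour $j$, let $\mathcal C_z$ be the cut-off for $(Q_z,2Q_z,G_j)$. Given $u\in H_0^1(\Omega)$, put $u^1=u$ and define
$$T_zu=\mathcal C_zu^j\quad(z\text{ of colour }j),\qquad u^{j+1}=u^j-\sum_{z\text{ of colour }j}T_zu .$$
By (10),
$$u^{j+1}=\Big(1-\sum\chi_z\Big)u^j+\sum P_z(\chi_zu^j)\in H_0^1(G_{j+1}).$$
Hence $u^5=0$, and
$$u=\sum_zT_zu,\qquad T_zu\in H_0^1(\Omega\cap2Q_z).\tag{11}$$

**Step 2: locality and stability.** Let $y$ have colour $j$. On $2Q_y$ we have $u^j=u-\sum T_{y'}u$, where $y'$ runs over the at most eight neighbours of $y$ with smaller colour.

Thus $T_zu$ involves only cells $y$ reached from $z$ by a chain of neighbours with decreasing colours. Such a chain has at most three steps, so $2Q_y\subset8Q_z$. It follows that $T_zu$ depends continuously on $u|_{8Q_z}$, and that $T_z$ extends to $E(16Q_z)$.

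For each of these cells $y$, including $z$, impose on $u^j|_{2Q_y}$ the conditions of Corollary 8 with $\varepsilon=1/2$. Then
$$\|T_yu\|\le2\Big(\|u\|_{8Q_z}+\sum_{y'}\|T_{y'}u\|\Big).$$
Induction over the four colours gives
$$\|T_zu\|\le C\|u\|_{8Q_z}\qquad(u\in N_z).\tag{12}$$
Here $N_z\subset E(16Q_z)$ is a closed subspace of codimension at most $C(\sqrt K+|\Gamma\cap8Q_z|/h)$.

**Step 3: the local spaces.** Let $N_z'$ consist of the elements of $N_z\cap\mathcal H(16Q_z)$ that also satisfy the conditions of Corollary 8 for $Q=8Q_z$, $G=\Omega$ and the given $\varepsilon$. Apply Lemma 7 to $N_z\subset E(16Q_z)$ and to $N_z'\subset\mathcal H(16Q_z)$, obtaining complements $W_z$ and $W_z'$. Define
$$V_z^0=T_zW_z,\qquad V_z=V_z^0+T_zW_z'.$$
Then (3) holds. With distances in the energy norm, (12) and Corollary 8 give
$$\operatorname{dist}(T_zv,V_z^0)\le C\|v\|_{16Q_z}\qquad(v\in E(16Q_z)),\tag{13}$$
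$$\operatorname{dist}(T_zv,V_z)\le C\varepsilon\|v\|_{16Q_z}\qquad(v\in\mathcal H(16Q_z)).\tag{14}$$

**Step 4: the error.** Let $u_z\in H_0^1(\Omega\cap16Q_z)$ solve (1) on $\Omega\cap16Q_z$. Friedrichs' inequality gives $\|u_z\|\le Ch\alpha^{-1/2}\|f\|_{L^2(16Q_z)}$. Also $u-u_z\in\mathcal H(16Q_z)$ and $\|u-u_z\|_{16Q_z}\le\|u\|_{16Q_z}$. By (13) and (14),
$$\operatorname{dist}(T_zu,V_z)\le Ch\alpha^{-1/2}\|f\|_{L^2(16Q_z)}+C\varepsilon\|u\|_{16Q_z}.\tag{15}$$
Galerkin optimality, (11) and the four-colouring give
$$\|u-u_h\|^2\le4\sum_z\operatorname{dist}(T_zu,V_z)^2.\tag{16}$$
The squares $16Q_z$ have bounded overlap, and $\|u\|\le\alpha^{-1/2}\|f\|_{L^2}$. This proves the energy estimate in (4).

For the $L^2$ estimate, let $\varphi$ solve (1) with right side $e=u-u_h$, and let $\varphi_h$ be its Galerkin approximation. Then
$$\|e\|_{L^2}^2=a_\Omega(e,\varphi-\varphi_h)\le C(h+\varepsilon)\alpha^{-1/2}\|e\|\,\|e\|_{L^2}.$$

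**Step 5: the further statements.**

(i) Add to $V_z$ the images under $T_z$ of the local solutions whose right sides are polynomials of degree less than $p$. In (15), the norm of $f$ is then replaced by
$$\inf_{\deg q<p}\|\tilde f-q\|_{L^2(16Q_z)}\le C_ph^p|\tilde f|_{H^p(16Q_z)}.$$

(ii) By (11) and (13), every $u\in H_0^1(\Omega)$ splits as $u_0+\sum v_z$, with $u_0\in\sum V_z^0$, $v_z\in H_0^1(\Omega\cap2Q_z)$ and $\sum\|v_z\|^2\le C\|u\|^2$. It follows that $\|u_0\|\le C\|u\|$. This stable splitting bounds the spectrum of the Schwarz operator below by an absolute constant [24, Chapter 2]. The colouring bounds it above by $5$.

(iii) Use the second form of Corollary 8 throughout. ∎

## 5. Proof of Theorem 3

We need one space of bounded dimension that approximates well at all scales. We use generalised polynomials, a form of Bers's formal powers [25]. Those of degree one give harmonic coordinates, which Owhadi and Zhang [26] used for upscaling.

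**Lemma 9.** Let $I\le A\le KI$ on $B_R$. There is a space $\mathcal P\subset H^1(B_R)$ of $A$-harmonic functions, of dimension at most $2\lceil3K\rceil$, with the following property. For $0<s\le r\le R$ and every $A$-harmonic $u\in H^1(B_r)$,
$$\inf_{w\in\mathcal P}\|u-w\|_{B_s}\le C_K(s/r)^3\|u\|_{B_r}.$$

**Proof.** Extend $A$ by $I$, identify $\mathbb R^2$ with $\mathbb C$, and put $n=\lceil3K\rceil$.

On a disc, $u$ is $A$-harmonic exactly when it is the real part of a solution of a real-linear Beltrami equation
$$\bar\partial F=\mu_1\partial F+\mu_2\overline{\partial F},\qquad|\mu_1|+|\mu_2|\le\frac{K-1}{K+1}.\tag{17}$$
The imaginary part of $F$ is the stream function of $u$. The coefficients depend only on $A$ and vanish outside $B_R$ [23, §16.1]. All solutions of (17) are $K$-quasiregular.

*Generalised polynomials.* Let $\mathcal S$ be the Beurling transform, an isometry of $L^2$. For a complex polynomial $q$ of degree less than $n$, the equation
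$$g=\mu_1(q'+\mathcal Sg)+\mu_2\overline{(q'+\mathcal Sg)}$$
has a unique solution $g\in L^2$, by contraction. The function $P_q=q+\frac1{\pi x}*g$ solves (17), depends real-linearly on $q$, and equals $q+O(1/x)$ at infinity.

By (F3), $P_q=p\circ\chi$, where $p$ is entire and $\chi(x)=x+O(1/x)$ is $K$-quasiconformal. The growth at infinity shows that $p$ is a polynomial of the same degree as $q$. So for $q\ne0$, the function $P_q$ has at most $n-1$ zeros, counted with multiplicity.

Evaluation at any $n$ distinct points is therefore injective on the real $2n$-dimensional space $\{P_q\}$, and hence maps it onto $\mathbb C^n$. Put $\mathcal P=\{\operatorname{Re}P_q\}$. This space contains the constants.

*Interpolation is bounded.* Normalise $\|u\|_{B_r}=1$ and rescale so that $r=2$. After subtracting a constant, local boundedness gives $|F|\le C_K$ on $B_1$. Put $\tau=2s$. We may assume $\tau\le\tau_0(K)$, since otherwise $w=0$ suffices. Let $P=P_q$ interpolate $F$ at $n$ distinct points of $B_\tau$. We claim that $|P|\le C_K$ on $B_1$.

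Assume $P\ne0$. Write $P=p\circ\chi$, and renormalise $\chi$ affinely so that $\chi(0)=0$ and $\min_{|x|=1}|\chi(x)|=1$. By quasisymmetry, $|\chi|\le C_K$ on $B_1$, and $|\chi|<1/2$ on $B_\tau$ if $\tau_0$ is small.

Let $\zeta_j$ be the roots of $p$; there are at most $n-1$ of them. Choose $\sigma\in(1/2,1)$ with $\big||\zeta_j|-\sigma\big|\ge1/(4n)$ for all $j$. The Jordan domain $D=\chi^{-1}(B_\sigma)$ satisfies $B_\tau\subset D\Subset B_1$.

Suppose that $|P|>|F|$ on $\partial D$. Then $P-F$ has the same winding number on $\partial D$ as $P$, which is at most $n-1$. But $P-F$ is quasiregular and not identically zero, and it has at least $n$ zeros in $D$, each of positive index. This is impossible.

Hence $|p(\zeta_0)|\le C_K$ at some point with $|\zeta_0|=\sigma$. For $\zeta\in\chi(B_1)$,
$$|p(\zeta)|\le|p(\zeta_0)|\prod_j\Big(1+\frac{|\zeta-\zeta_0|}{|\zeta_0-\zeta_j|}\Big)\le C_K .$$
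This proves the claim.

*The remainder is small.* Write $F-P=H\circ\psi$ on $B_1$. Here $\psi$ is a $K$-quasiconformal self-map of $B_1$ fixing $0$, and $H$ is holomorphic with $|H|\le C_K$. By (F3), $\psi(B_\tau)\subset B_\delta$ with $\delta=16\tau^{1/K}$. We may assume $\delta\le1/2$.

The function $H$ has $n$ zeros in $B_\delta$. Dividing by the corresponding Blaschke product gives $|H|\le C_K(8\delta/3)^n$ on $B_\delta$. Thus
$$|F-P|\le C_K\tau^{n/K}\le C_K\tau^3\quad\text{on }B_\tau.$$
Caccioppoli's inequality now gives $\|u-\operatorname{Re}P\|_{B_{\tau/2}}\le C_K\tau^3$. ∎

**Proof of Theorem 3.** Constants may now depend on $\Omega$ and $K$. We may assume that $h$ is small, since otherwise Theorem 2 suffices.

For cells within $C\sqrt h$ of $\Gamma$, keep the spaces of Theorem 2 with $\varepsilon=h$. Let $z$ be any other cell with $2Q_z\cap\Omega\ne\emptyset$. Let $k_*$ be the least integer with $2^{k_*}\ge h^{-1/2}$. Put
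$$B^k=B(z,c_02^kh),\qquad0\le k\le k_*,$$
where $c_0=c_0(\Omega)\ge12$ is fixed below.

*Interior cells.* Suppose that $B^{k_*}\subset\Omega$. Then $\rho$ is constant on this disc, and Lemma 9 applied to $A/\rho$ gives a space $\mathcal P_z$. Define
$$V_z=V_z^0+T_z\mathcal P_z .$$
Its dimension is at most $C$. By (13),
$$\operatorname{dist}(T_zu,V_z)\le C\inf_{w\in\mathcal P_z}\|u-w\|_{16Q_z}.$$

Let $u_k\in H_0^1(B^k)$ solve the equation with right side $f$. Then $\|u_k\|\le C2^kh\alpha^{-1/2}\|f\|_{L^2(B^k)}$. On $B^0$ we have
$$u=u_0+\sum_{k=1}^{k_*}(u_k-u_{k-1})+(u-u_{k_*}).$$
The function $u_k-u_{k-1}$ is $A$-harmonic on $B^{k-1}$, and $u-u_{k_*}$ is $A$-harmonic on $B^{k_*}$. Apply Lemma 9 to each of them, always with the same space $\mathcal P_z$. This gives
$$\operatorname{dist}(T_zu,V_z)\le\frac{Ch}{\sqrt\alpha}\sum_{k=0}^{k_*}4^{-k}\|f\|_{L^2(B^k)}+C8^{-k_*}\|u\|_{B^{k_*}}.\tag{18}$$

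*Cells near the boundary.* Otherwise $B^{k_*}$ lies in a chart where, after a rotation, $\Omega=\{x_2>g(x_1)\}$ with $g$ Lipschitz. The map
$$S(x)=(x_1,\,2g(x_1)-x_2)$$
is an area-preserving bi-Lipschitz involution. Extend $A$ across $\partial\Omega$ by push-forward under $S$, and extend $u$ and $f$ oddly under $S$. The equation then holds in $B^{k_*}$. If the constant in $\operatorname{dist}(z,\Gamma)\ge C\sqrt h$ is large enough, only one value of $\rho$ is involved. The extended coefficient therefore has contrast at most $C$, and the preceding argument applies on $B^0$.

If $\overline{16Q_z}$ meets $\partial\Omega$, the approximants must also satisfy the boundary condition. Fix $c_0$ so large that in this case $B^0$ contains $\overline{16Q_z}$ and its image under $S$. Replace each $w\in\mathcal P_z$ by
$$\tfrac12(w-w\circ S)1_\Omega\in E(16Q_z).$$
Since $u$ is odd, this increases the error by at most a constant factor. We obtain (18) again, for the original $u$ and $f$, with each $B^k$ enlarged by a fixed factor.

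*Summation.* As $z$ varies, the discs at level $k$ overlap at most $C4^k$ times. By Minkowski's inequality, the $\ell^2$ norm over $z$ of the right side of (18) is at most
$$\frac{Ch}{\sqrt\alpha}\sum_k2^{-k}\|f\|_{L^2}+C4^{-k_*}\|u\|\le\frac{Ch}{\sqrt\alpha}\|f\|_{L^2}.$$
Together with (15), (16) and duality, this proves (4). Part (b) follows by taking $\Gamma=\emptyset$ and $\rho=\alpha$.

For (a), the $\delta$-neighbourhood of a connected set of length $L$ has area at most $C(L\delta+\delta^2)$. So at most $C(|\Gamma|h^{-3/2}+Jh^{-1})$ cells lie within $C\sqrt h$ of $\Gamma$. Sum (3) over these cells, and use $\dim V_z\le C$ for the others. ∎

## 6. Sharpness

In these examples $\Omega$ is the whole space.

**The rate.** Let $A$ have eigenvalue $K$ in the radial direction and $1$ in the angular direction. Then $\Gamma=\emptyset$ and $\nu=0$. The solutions $|x|^{k/\sqrt K}\cos k\theta$ and $|x|^{k/\sqrt K}\sin k\theta$ are energy-orthogonal on every centred disc. Hence
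$$d_{m-1}=(r/R)^{m/(2\sqrt K)}\quad\text{for even }m.$$
This is equality in Theorem 1(a), and for $K=1$ also in Theorem 1(b).

**The number of channels.** Divide the plane into $2\nu$ equal sectors, with $\nu\ge2$. Let $A=\rho(\theta)I$ take the values $\kappa$ and $1$ alternately. The functions $|x|^{\lambda_j}\phi_j(\theta)$ are energy-orthogonal solutions, where
$$-(\rho\phi_j')'=\lambda_j^2\rho\phi_j,\qquad0=\lambda_1<\lambda_2\le\dots$$
Trial functions that are constant on each highly conducting sector show that $\lambda_\nu^2\le C_\nu/\kappa$. Therefore
$$d_{\nu-2}\ge(r/R)^{\lambda_\nu}\to1\qquad(\kappa\to\infty).$$
On the other hand, Theorem 1(a) keeps $d_{\nu+1}$ away from $1$ uniformly in $\kappa$.

**Three dimensions.** Let $\omega=(-1,1)^3$ and $\omega^*=(-2,2)^3$. Take $N$ thin cylinders with disjoint closures, parallel to the $x_1$-axis, with cross-sections in $(-1,1)^2$. Let $A=\kappa I$ in the cylinders and $A=I$ elsewhere. The interface area in $\omega^*$ can be made arbitrarily small.

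Choose smooth functions $\phi_j(x_2,x_3)$ equal to $\delta_{ij}$ on the $i$-th cylinder. For $c\in\mathbb R^N$, put $g_c=x_1\sum_jc_j\phi_j$, and let $u_c$ be the solution in $\omega^*$ with boundary values $g_c$.

For $\psi\in H_0^1(\omega^*)$, the cylinders contribute nothing to $a_{\omega^*}(g_c,\psi)$, because $\partial_1\psi$ has zero integral over each of them. Hence $\|u_c-g_c\|_{\omega^*}\le C|c|$, uniformly in $\kappa$. The energy of $g_c$ in the cylinders is of order $\kappa|c|^2$, and half of it lies in $\omega$. It follows that
$$\liminf_{\kappa\to\infty}d_{N-1}(\omega,\omega^*)\ge2^{-1/2}.$$
Since $N$ is arbitrary, the interface area does not control the widths in three dimensions.
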